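\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sch}{\mathbb S}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Radical Specht ideals in several sets of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diagonal Specht ideals are generated by the isotypic components of the symmetric group acting on $n$ points of $\C^d$. We prove that for $d=2$ the ideal of every hook is radical, and we give a monomial basis and the bigraded Hilbert series of its quotient. This extends both the Kleitman--Lov\'asz theorem and Haiman's theorem on alternating polynomials, and it proves the planar case of a conjecture of Escofet, Riener and Verdure. We then show that hooks with at most five rows give radical ideals for all $n$ and $d$, and that for $d\geq 6$ no other partition does. Finally, nested Hilbert schemes yield dominance-closed sums of planar Specht ideals which are not radical.
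\end{abstract}
\maketitle

\section{Introduction}

When a finite group acts on a polynomial ring, each irreducible representation singles out an ideal, the one generated by its isotypic component. An invariant ideal contains it exactly when the representation is missing from the quotient ring, and this restricts the stabilizers of the solutions. One would like to know when nothing is lost in passing to this geometric information, that is, when these ideals are radical.

\medskip

For the symmetric group $\mathcal S_n$ acting on one set of variables these are the \emph{Specht ideals}, and the answer is known. Their inclusions and varieties are governed by the dominance order \cite{MRV}. Haiman and Woo proved that they are radical, as are all their sums, and found Gr\"obner bases \cite{Wo,MOY}. Two cases had appeared earlier in graph theory. Li and Li treated the locus where $k$ coordinates agree \cite{LL}. Kleitman and Lov\'asz treated the locus of at most $N$ distinct coordinates, which belongs to a hook \cite{Lo}, and de Loera found its Gr\"obner basis \cite{dL}. Debus, Moustrou, Riener and Verdure carried the description of inclusions and varieties over to the hyperoctahedral group, and put forward radicality and Gr\"obner bases as the next questions \cite{DMRV}; see also \cite{DG}.

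\medskip

The same questions arise when $\mathcal S_n$ permutes $n$ points of $\C^d$. For $d=2$, radicality for the sign representation is already a deep theorem, proved by Haiman in his work on the $n!$ conjecture \cite{Ha}. Escofet, Riener and Verdure recently studied arbitrary partitions \cite{ERV}. They determined the varieties, proved radicality for hooks with at most three rows and, by computer, for $(1^4)$ and $(2,1^3)$, and showed that a non-hook $\lambda$ gives a non-radical ideal once $d\geq\len(\lambda)$. They conjectured that all hooks give radical ideals for all $d$.

\medskip

In this article we prove that \emph{in two sets of variables every hook ideal is radical}, and we describe a basis of its quotient by a greedy rule on monomials (Theorem~\ref{thm:plane}). For $d\geq3$ we show that a hook ideal is radical exactly when the hook has at most five rows, whatever the length of its first row. Moreover, \emph{for $d\geq6$ these are the only radical Specht ideals} (Theorems~\ref{thm:short} and~\ref{thm:class}). This decides every case of the conjecture and completes the classification for six or more sets of variables. We also show that the Haiman--Woo theorem on sums fails in the plane (Theorem~\ref{thm:sums}). For $2\leq d\leq5$ some non-hook shapes remain undecided.

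On the level of $\mathcal S_n$-invariants, hook ideals correspond to ideals of catalecticant minors. The closest results of that kind are due to Choi, Lacini, Park and Sheridan \cite{CLPS} and to Agostini and Park \cite{AP}. In sufficiently ample embeddings, such minors generate the ideals of all secant varieties of a smooth surface, and the ideal of the variety of secant lines in any dimension. Haiman's conjectures on polygraphs and isospectral Hilbert schemes for $d\geq3$ were refuted by Ercan \cite{Er}, so his planar method is not available there.

\medskip

Section~\ref{sec:def} fixes notation and describes hook ideals by determinants. Section~\ref{sec:plane} treats the plane, and Section~\ref{sec:short} treats short hooks in any dimension. The obstructions to radicality and the classification are in Section~\ref{sec:obs}. Section~\ref{sec:end} lists what is left open.

\section{Diagonal Specht ideals}\label{sec:def}

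\subsection{Definitions}
We write $\unlhd$ for the dominance order, $\len(\lambda)$ for the number of rows of a partition $\lambda$, and $\lambda^\perp$ for its conjugate. Schur functors are denoted by $\Sch_\kappa$.

Let $X=\C^d$, let $W$ be the space of linear forms on $X$, and let $A=\Sym W$. For a finite set $S$, the ring $R_S=A^{\otimes S}$ consists of the polynomial functions of points $p_i\in X$, $i\in S$. We put $[n]=\{1,\dots,n\}$ and $R=R_{[n]}$. The \emph{orbit type} $\Lambda(p)\vdash n$ of $p\in X^n$ lists the multiplicities of its distinct points.

\begin{definition}
For $\lambda\vdash n$, let $R^\lambda$ be the $\lambda$-isotypic component of $R$. The \emph{Specht ideal} $I_\lambda$ is the ideal generated by $R^\lambda$, and $V_\lambda\subset X^n$ is its zero set.
\end{definition}

We use the following two results.

\begin{theorem}[\cite{ERV}]\label{thm:ERV}
For every $d$ we have $V_\lambda=\{p:\Lambda(p)\not\unlhd\lambda\}$.
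\end{theorem}

\begin{theorem}[\cite{Ha}, Corollary 3.8.3]\label{thm:Haiman}
For $d=2$, the alternating polynomials generate the ideal of the locus where two of the $n$ points coincide.
\end{theorem}

\subsection{Hooks and determinants}
For an ordered set $U\subset S$ of size $N+1$ and $a_0,\dots,a_N\in A$, put
\[
\Delta_U(a_0,\dots,a_N)=\det\bigl(a_j(p_i)\bigr)_{i\in U,\ 0\leq j\leq N}.
\]
Let $J_N(S)\subset R_S$ be the ideal generated by all these determinants. Let $Q_N(S)$ be the ideal of all polynomials vanishing on the configurations with at most $N$ distinct points. Clearly $J_N(S)\subset Q_N(S)$. We omit $S$ when it is understood.

\begin{lemma}\label{lem:hook}
Let $0\leq N<n$. The determinants with $a_0=1$ generate $J_N$, and $J_N=I_{(n-N,1^N)}$. The radical of this ideal is $Q_N$.
\end{lemma}

\begin{proof}
Take the matrix with columns $1,a_0,\dots,a_N$ and rows indexed by $U$, and repeat one row. Expanding its vanishing determinant along that row gives the first claim.

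The equivariant map $\bigwedge^{N+1}\C^n\to R$ sending the basis vector indexed by $U$ to $\Delta_U(1,a_1,\dots,a_N)$ factors through contraction with the sum of the coordinates. The image of this contraction is the $N$-th exterior power of the standard representation, which is irreducible of shape $(n-N,1^N)$. Hence $J_N\subset I_{(n-N,1^N)}$. Conversely, that representation is spanned by vectors alternating in some $N+1$ indices, and a polynomial with this property lies in $J_N$.

Finally, $\mu\unlhd(n-N,1^N)$ if and only if $\len(\mu)>N$, so the last claim follows from Theorem~\ref{thm:ERV}.
\end{proof}

\section{Hook ideals in the plane}\label{sec:plane}

In this section $d=2$ and $p_i=(x_i,y_i)$. Fix real numbers $0<\epsilon_1<\dots<\epsilon_n<1$ such that $1,\epsilon_1,\dots,\epsilon_n$ are linearly independent over $\mathbb Q$.

\begin{definition}
Given $\nu\in\N_0^n$, put $u_i=\nu_i+\epsilon_i$. We say that $i$ \emph{precedes} $j$ if $u_i<u_j$, and that $i\neq j$ are \emph{adjacent} if $|u_i-u_j|<1$. For $U\subset[n]$, let $e_j(\nu,U)$ be the number of elements of $U$ which precede $j$ and are adjacent to it.

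The \emph{selection} of a monomial $x^\alpha y^\nu$ is the unique set $U$ such that
\[
j\in U\iff \alpha_j\geq e_j(\nu,U).
\]
It is found by examining the indices in increasing order of $u_j$. The \emph{rank} of the monomial is $|U|$.
\end{definition}

These notions do not depend on the choice of the $\epsilon_i$.

\begin{example}
For $x_1x_3y_1y_4$ and $n=4$, the indices are examined in the order $2,3,1,4$, and the adjacent pairs are $23$, $12$, $13$ and $14$. We select $2$ and $3$. We reject $1$, which has exponent $1$ and two selected neighbors, and we select $4$. The rank is $3$.
\end{example}

\begin{theorem}\label{thm:plane}
Let $d=2$ and $\lambda=(n-N,1^N)$. Then $I_\lambda$ is radical, and the monomials of rank at most $N$ form a basis of $R/I_\lambda$. With $q$ and $t$ recording the degrees in $x$ and $y$, the Hilbert series of $R/I_\lambda$ is
\[
\frac1{(1-q)^n}\sum_{\nu\in\N_0^n}t^{|\nu|}\sum_{|U|\leq N}\ \prod_{j\in U}q^{e_j(\nu,U)}\prod_{j\notin U}\bigl(1-q^{e_j(\nu,U)}\bigr).
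\]
\end{theorem}

The proof orders the exponents of $y$ by the quadratic function $\|\nu\|=\sum_i(\nu_i+\epsilon_i)^2$. This function is injective, and only finitely many exponents lie below a given one. Put $P=\C[x_1,\dots,x_n]$. We say that $F\in R$ has \emph{top term} $fy^\nu$, with $0\neq f\in P$, if $F-fy^\nu$ involves only exponents of $y$ below $\nu$. Top terms multiply for polynomials in disjoint sets of points. A \emph{clique} for $\nu$ is a set of pairwise adjacent indices.

\begin{lemma}\label{lem:clique}
Let $F$ have top term $fy^\nu$, and let $\Pi$ be a partition of $[n]$ into cliques for $\nu$. If $F$ vanishes on all configurations which are constant on the blocks of $\Pi$, then $f$ vanishes at all $\xi\in\C^n$ which are constant on these blocks.
\end{lemma}

\begin{proof}
Let $\delta\in\mathbb Z^n$ be non-zero with sum zero on each block. For each block $C$ choose a real number $m_C$ with $|u_i-m_C|<1/2$ for all $i\in C$. Then
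\[
\|\nu+\delta\|-\|\nu\|=\sum_C\sum_{i\in C}\bigl(\delta_i^2+2\delta_i(u_i-m_C)\bigr)>0.
\]
So no other exponent occurring in $F$ has the same block sums as $\nu$. After setting $x=\xi$ and identifying the $y_i$ in each block, $f(\xi)$ is therefore one of the coefficients of the resulting zero polynomial.
\end{proof}

Let $\mathfrak d=\bigcap_{i<j}\langle x_i-x_j,y_i-y_j\rangle$, and let $f_\nu$ be the product of the $x_i-x_j$ over the adjacent pairs $i<j$. The next statement is known in substance from pavings of affine Springer fibers \cite{GKM,Ki}; see also \cite{Tu} for a filtered basis of $\mathfrak d$. We give a direct proof.

\begin{proposition}\label{prop:triangular}
For every $\nu$ there is $F_\nu\in\mathfrak d$ with top term $f_\nu y^\nu$.
\end{proposition}

\begin{proof}
First let $n\leq3$, and relabel the indices so that $u_1<\dots<u_n$. Moving a unit from $\nu_j$ to $\nu_i$ lowers $\|\nu\|$ when $u_j-u_i>1$, and in that case $\nu_j>\nu_i$. If all pairs are adjacent, take $f_\nu y^\nu$. If $\{1,n\}$ is the only non-adjacent pair, take $f_\nu y^\nu(1-y_1/y_n)$. Otherwise $n=3$, and the only adjacent pair is $12$, or it is $23$, or there is none. Up to sign we take, respectively,
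\[
y^\nu y_3^{-1}\Delta_{[3]}(1,x,y),\qquad
y^\nu y_1\Delta_{[3]}(1,x,y^{-1}),\qquad
y^\nu y_2^{-1}y_3^{-2}\Delta_{[3]}(1,y,y^2).
\]
These are polynomials in $\mathfrak d$. In the first two, each exponent other than $\nu$ arises by one move as above. In the third, the rearrangement inequality shows that $\nu$ is the top exponent, because $u_1<u_2-1<u_3-2$.

For general $n$ we use induction on $\|\nu\|$. Let $\mathfrak d_{\leq\nu}$ and $\mathfrak d_{<\nu}$ be the $P$-modules of elements of $\mathfrak d$ involving only exponents up to $\nu$, respectively below $\nu$. By Lemma~\ref{lem:clique}, taking the coefficient of $y^\nu$ gives an exact sequence
\[
0\to\mathfrak d_{<\nu}\to\mathfrak d_{\leq\nu}\to f_\nu\mathfrak a\to0
\]
for an ideal $\mathfrak a\subset P$. By induction $\mathfrak d_{<\nu}$ is free. Suppose $\mathfrak a\neq P$, and let $\mathfrak p$ be a minimal prime over $\mathfrak a$.

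Assume that $\mathfrak p$ has height at most $2$. Put $i$ and $j$ in the same block when $x_i-x_j\in\mathfrak p$. Each block has at most three elements. Multiply the polynomials constructed above for the blocks with all $x_i-x_j$, where $i<j$ lie in different blocks. The product is in $\mathfrak d$ and has top term $gf_\nu y^\nu$ with $g\notin\mathfrak p$. This contradicts $\mathfrak a\subset\mathfrak p$.

Assume that $\mathfrak p$ has height at least $3$, and localize at $\mathfrak p$. The module $\mathfrak d_{\leq\nu}$ is the kernel of a map from a finite free module to a direct sum of modules $P/\langle x_i-x_j\rangle$. Hence its first local cohomology at $\mathfrak p$ vanishes. So does the second local cohomology of the free module $\mathfrak d_{<\nu}$. It follows that $H^1_{\mathfrak p}(\mathfrak a_{\mathfrak p})=0$. But this module is $P_{\mathfrak p}/\mathfrak a_{\mathfrak p}\neq0$, again a contradiction.
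\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Order the monomials $x^\alpha y^\nu$ first by $\|\nu\|$ and then lexicographically in $x$, with $x_i<x_j$ when $i$ precedes $j$. This is a well-order, and it is compatible with multiplication by monomials in $x$.

We first show that the monomials of rank at most $N$ span $R/J_N$. Let $x^\alpha y^\nu$ have larger rank, and let $U$ consist of the first $N+1$ selected indices. Apply Proposition~\ref{prop:triangular} to the points indexed by $U$. By Theorem~\ref{thm:Haiman} the resulting polynomial lies in $J_N$. After multiplication by $\prod_{j\notin U}y_j^{\nu_j}$, its leading monomial is
\[
y^\nu\prod_{j\in U}x_j^{e_j(\nu,U)}.
\]
Since $\alpha_j\geq e_j(\nu,U)$ for $j\in U$, the monomial $x^\alpha y^\nu$ is the leading monomial of an element of $J_N$. This proves the spanning property.

Next we show that these monomials are independent modulo $Q_N$, by an argument in the style of the lex game \cite{FRR}. Suppose that $F\in Q_N$ has leading monomial $x^\alpha y^\nu$ with selection $U$, where $|U|\leq N$. Let $fy^\nu$ be its top term, and relabel so that $u_1<\dots<u_n$. Put $g_n=f$, and let $g_{j-1}$ be the leading coefficient of $g_j$ as a polynomial in $x_j$. Then $g_j$ has degree $\alpha_j$ in $x_j$, and $g_0$ is a non-zero constant.

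We choose $\xi_1,\dots,\xi_n$ in turn so that $g_j(\xi_1,\dots,\xi_j)\neq0$. At step $j$ this excludes at most $\alpha_j$ values. If $j\in U$, take an allowed value which has not been used before. If $j\notin U$, the selected indices preceding $j$ and adjacent to it carry $e_j(\nu,U)>\alpha_j$ distinct values, and we take an allowed one among them.

We obtain $\xi$ with $f(\xi)\neq0$ and with $|U|$ distinct coordinates. The indices sharing the value $\xi_i$, for $i\in U$, all satisfy $u_i\leq u_j<u_i+1$, so they form a clique. There are at most $N$ such cliques, so $F$ vanishes on the configurations constant on them. Lemma~\ref{lem:clique} now gives $f(\xi)=0$, a contradiction.

As $J_N\subset Q_N$, the two ideals are equal and the monomials form a basis. The Hilbert series follows by counting the monomials with given $\nu$ and given selection.
\end{proof}

\section{Short hooks in any dimension}\label{sec:short}

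The aim of this section is the following result.

\begin{theorem}\label{thm:short}
If $\lambda$ is a hook with at most five rows, then $I_\lambda$ is radical for every $d$.
\end{theorem}

We have to show that $J_N=Q_N$ for $N\leq4$. We resolve $Q_N$ by ideals of polygraphs, the subspace arrangements introduced in \cite{Ha}, and then bound the number of points involved in their syzygies.

\subsection{Reduction to polygraphs}
A \emph{system} $M$ assigns to each finite set $S$ an $R_S$-module $M(S)$, functorially in injections $S\to S'$ and compatibly with $R_S\to R_{S'}$. As for FI-modules \cite{CE}, it has a Koszul complex with the term
\[
\bigoplus_{S\subset[n],\ |S|=n-i}M(S)\otimes R_{[n]\setminus S}\otimes\textstyle\bigwedge^i\C^{[n]\setminus S}
\]
in homological degree $i$. The differential is the signed sum of the maps which move one index into $S$. The homology groups $h_i(M)_n$ are $R_{[n]}$-modules with a compatible action of $\mathcal S_n$, and short exact sequences of systems give long exact sequences. The group $h_0(M)_n$ is the quotient of $M([n])$ by the submodule generated by the images of all $M(S)$ with $S\subsetneq[n]$.

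Let $\Gamma_k=(A^{\otimes k})^{\mathcal S_k}$ be the ring of functions of an effective cycle $D=z_1+\dots+z_k$ on $X$. It is generated by the power sums $\tau_a=\sum_ja(z_j)$, $a\in A$. Let $K_k(S)\subset\Gamma_k\otimes R_S$ be the vanishing ideal of
\[
\{(D,p): p_i\in\{z_1,\dots,z_k\}\text{ for all }i\in S\},
\]
and let $T_k(S)$ be the quotient ring. For $n\geq1$ the Koszul complex of $S\mapsto\Gamma_k\otimes R_S$ is acyclic, so $h_i(K_k)_n=h_{i+1}(T_k)_n$.

\begin{proposition}\label{prop:criterion}
Let $N\geq1$. Assume that $J_j(S)=Q_j(S)$ for all $S$ and all $j<N$, and that
\begin{equation}\label{eq:vanish}
h_{N+1-k}(T_k)_n=0\qquad\text{for }1\leq k\leq N<n.
\end{equation}
Then $J_N(S)=Q_N(S)$ for all $S$.
\end{proposition}

The proof needs one exact sequence. Put $\bar A=A/\C$.

\begin{lemma}\label{lem:exact}
If $J_j=Q_j$ for all $j<N$, there is an exact sequence of systems
\[
0\to Q_N\to K_N\to\bar A\otimes K_{N-1}\to\dots\to\textstyle\bigwedge^N\bar A\otimes K_0\to0.
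\]
\end{lemma}

\begin{proof}
The substitution $D=z+D'$ maps $\Gamma_k$ to $A\otimes\Gamma_{k-1}$. It makes the spaces $\bigwedge^i\bar A\otimes\Gamma_{N-i}$ into a complex $\Omega_N$. Under $\Gamma_k\cong\bigoplus_{j\leq k}\Sym^j\bar A$, this is the part of degree at most $N$ of the de Rham complex of $\Sym\bar A$. Its cohomology is therefore $\C$, in degree $0$. The spaces $\bigwedge^i\bar A\otimes K_{N-i}(S)$ form a subcomplex of $\Omega_N\otimes R_S$. We must show that the quotient complex $C$ has cohomology $R_S/Q_N$, in degree $0$. This is clear for $S=\emptyset$, so let $S\neq\emptyset$.

Let $\mathcal F^j\subset T_k$ consist of the functions which vanish whenever $p$ has fewer than $j$ distinct points. Thus $\mathcal F^1=T_k$ and $\mathcal F^{k+1}=0$. If $p$ has exactly $j$ distinct points, let $[p]$ be the cycle formed by them. The class of $F$ in $\mathcal F^j/\mathcal F^{j+1}$ is determined by the function $F([p]+D',p)$, where $p$ is as above and $D'$ has degree $k-j$. We claim that, under this identification,
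\begin{equation}\label{eq:graded}
\mathcal F^j=J_{j-1}T_k,\qquad \mathcal F^j/\mathcal F^{j+1}=(Q_{j-1}/Q_j)\otimes\Gamma_{k-j}\qquad(1\leq j\leq k\leq N).
\end{equation}
The first equality holds for $j=1$. Assume it for some $j$.

Let $g$ run through a basis of $\Gamma_{k-j}$, and write each $g$ as a polynomial in power sums. For $U\subset S$ of size $j$, replace each $\tau_a$ by $\tau_a(D)-\sum_{i\in U}a(p_i)$. This gives
\[
g_U=\sum_r\gamma_{g,r}(D)\,\sigma_{g,r}(p_U),
\]
where $\gamma_{g,r}\in\Gamma_k$ and $\sigma_{g,r}\in\Gamma_j$ do not depend on $U$. Where the $p_i$ with $i\in U$ are distinct points of $D$, the function $g_U$ is the value of $g$ at $D-\sum_{i\in U}p_i$. On that locus every element of $\Gamma_k$ agrees with an $R_S$-linear combination of the $g_U$, and off that locus $J_{j-1}(U)$ vanishes. Hence $\mathcal F^j$ consists of the sums
\[
F=\sum_{g,U}b_{g,U}\,g_U,\qquad b_{g,U}\in J_{j-1}(U)R_S .
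\]
The class of $F$ is $\sum_g(\sum_Ub_{g,U})\otimes g$. Since $J_{j-1}=Q_{j-1}$, the second equality in \eqref{eq:graded} follows.

If $j<k$ and $F\in\mathcal F^{j+1}$, then $\sum_Ub_{g,U}\in Q_j$ for each $g$. The polynomial $\sum_Ub_{g,U}\sigma_{g,r}(p_U)$ vanishes when $p$ has fewer than $j$ distinct points. When $p$ has exactly $j$, its value is $\sigma_{g,r}([p])\sum_Ub_{g,U}(p)=0$. So it lies in $Q_j=J_j$, and $F\in J_jT_k$. This completes the induction.

By \eqref{eq:graded}, the graded pieces of $C$ are the complexes $(Q_{j-1}/Q_j)\otimes\Omega_{N-j}$ for $1\leq j\leq N$. Hence $R_S/Q_N\to C$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $n>N$. Split the sequence of Lemma~\ref{lem:exact} into short exact sequences
\[
0\to Z^i\to\textstyle\bigwedge^i\bar A\otimes K_{N-i}\to Z^{i+1}\to0\qquad(0\leq i<N),
\]
with $Z^0=Q_N$ and $Z^N=\bigwedge^N\bar A\otimes K_0$. By \eqref{eq:vanish}, each connecting map $h_{i+1}(Z^{i+1})_n\to h_i(Z^i)_n$ is onto. So $h_0(Q_N)_n$ is a quotient of $\bigwedge^N\bar A\otimes h_{N+1}(T_0)_n$.

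We have $T_0(\emptyset)=\C$ and $T_0(S)=0$ otherwise. Thus $h_{N+1}(T_0)_n$ is zero for $n>N+1$, and for $n=N+1$ it is $R$ twisted by the sign character. Moreover $Q_N(S)=0$ for $|S|\leq N$. It follows that $Q_N([N+1])$ is generated by alternating polynomials, and that for larger $n$ the ideal $Q_N([n])$ is generated by the $Q_N(S)$ with $S\subsetneq[n]$. Therefore $Q_N=J_N$.
\end{proof}

\subsection{Cycles of degree at most three}

\begin{lemma}\label{lem:three}
Let $1\leq k\leq3$. Then $h_i(T_k)_n=0$ whenever $i\leq5-k$ and $n-i\geq k$.
\end{lemma}

We use the geometric method for syzygies \cite{We}, which is applied to secant varieties in \cite{CLPS}. Recall Bott's theorem \cite[Corollary 4.1.9]{We} for a projective bundle $\pi\colon\PP(\mathcal G)\to Y$ with tautological sequence $0\to\mathcal U\to\pi^*\mathcal G\to L\to0$. For $m\geq0$,
\[
R^s\pi_*(\Sch_\kappa\mathcal U\otimes L^m)=\Sch_{(\kappa_1-1,\dots,\kappa_s-1,\,m+s,\,\kappa_{s+1},\dots)}\mathcal G
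\]
if the displayed sequence is non-increasing, and the direct image is zero otherwise. For $s\geq1$, non-vanishing therefore implies
\begin{equation}\label{eq:Bott}
\kappa_s\geq s+1\qquad\text{and}\qquad|\kappa|\geq s(s+1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Let $X_1=X$, and let $M_1\subset A\otimes\OO_{X_1}$ be the ideal of the point $z_1$. Let $X_{k+1}$ be the blow-up of $X_k\times X$ along the subscheme defined by $M_k$. Evaluation at the new point $z_{k+1}$ maps the pullback of $M_k$ onto an invertible sheaf, and we let $M_{k+1}$ be the kernel. Then $X_k$ is integral, and it is projective and birational over $X^k$. The algebra $B_k=(A\otimes\OO)/M_k$ is locally free of rank $k$. Where the $z_j$ are distinct, it is the algebra of functions on these points.

We claim that if $H^c(X_k,M_k^{\otimes n})\neq0$ with $c\geq1$, then
\begin{equation}\label{eq:claim}
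n-c\geq1,\qquad\text{and}\qquad n-c\geq6-k\ \text{ if }c\geq k.
\end{equation}

Let us first deduce the lemma. The complex $[A\otimes\OO\to B_k]^{\otimes n}$, placed in degrees $0,\dots,n$, resolves $M_k^{\otimes n}$. Its last term is $B_k^{\otimes n}$, and its other terms are direct sums of lower tensor powers of $B_k$. By induction on $n$, the first inequality in \eqref{eq:claim} shows that $B_k^{\otimes n}$ has no higher cohomology and that $A^{\otimes k}\otimes R\to H^0(B_k^{\otimes n})$ is onto. The kernel can be computed where the $z_j$ are distinct. Hence $H^0(B_k^{\otimes n})$ is the coordinate ring of $\{(z,p):p_i\in\{z_1,\dots,z_k\}\}$, whose ring of $\mathcal S_k$-invariants is $T_k([n])$. Taking global sections of the complex, we find that $h_i(T_k)_n$ is a direct summand of $H^{n-i}(X_k,M_k^{\otimes n})$. The second inequality in \eqref{eq:claim} then gives the lemma.

It remains to prove the claim, which is empty for $k=1$ because $X_1$ is affine. By translation we may fix $z_1=0$. Cohomology commutes with filtered unions, so we may replace $M_k$ by its subbundle of polynomials of degree at most a large bound. The cohomology groups are then finitely generated graded modules.

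\emph{The case $k=2$.} Now $X_2$ is the blow-up of $X$ at $0$. Its exceptional divisor is $\PP=\PP(W)$, with tautological sequence $0\to\mathcal U\to W\otimes\OO\to L\to0$ and conormal bundle $L$. On $\PP$, the bundle $M_2$ is the sum of $\mathcal U$ and a trivial bundle. By the theorem on formal functions, $H^c(\PP,\mathcal U^{\otimes j}\otimes L^m)\neq0$ for some $j\leq n$ and $m\geq0$. By \eqref{eq:Bott} we get $n-c\geq c^2$, which implies \eqref{eq:claim}.

\emph{The case $k=3$.} Locally over $X_2$, the ideal $M_2$ is generated by a regular sequence of $d-1$ linear forms and one quadric, all vanishing at $0$. Let $\mathcal G=M_2/WM_2$, a bundle of rank $d$ on $X_2$, and let $\mathcal U'$ be the tautological subbundle on $\PP(\mathcal G)$. The local generators present $X_3$ as the zero scheme of a regular section of the dual of $\mathcal U'$ on $\PP(\mathcal G)\times X$. This section vanishes identically for $z_3=0$. So the Koszul complex of the coordinates of $z_3$ on $X_3$ has homology sheaves $\bigwedge^t\mathcal U'$ on $\PP(\mathcal G)$. These local identifications glue, because a change of generators acts on them through the induced change of basis of $\mathcal G$.

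Over $\PP\subset X_2$ we have $\mathcal G=\mathcal U\oplus L^2$. The kernel of $M_2\to\mathcal G$ is there the sum of a trivial bundle and of $\mathcal V=\ker(\Sym^2W\otimes\OO\to L^2)$, and we have the resolution
\begin{equation}\label{eq:V}
0\to\textstyle\bigwedge^2\mathcal U\to W\otimes\mathcal U\to\mathcal V\to0 .
\end{equation}
On $\PP(\mathcal G|_\PP)$, the bundle $M_3$ is an extension of $\mathcal U'$ by this kernel. Apply the graded Nakayama lemma to the coordinates of $z_3$, one at a time, and then the theorem on formal functions. We obtain $t,m\geq0$ and $n_1+n_2\leq n$ with
\[
H^{c+t}\bigl(\PP(\mathcal G|_\PP),\ \mathcal V^{\otimes n_1}\otimes\mathcal U'^{\otimes(n_2+t)}\otimes L^m\bigr)\neq0 .
\]
By the Leray spectral sequence there are $s+s'=c+t$ and $\kappa\vdash n_2+t$ such that
\begin{equation}\label{eq:Leray}
H^s\bigl(\PP,\ \mathcal V^{\otimes n_1}\otimes R^{s'}\pi_*\Sch_\kappa\mathcal U'\otimes L^m\bigr)\neq0 .
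\end{equation}

Put $n'=n+t$. By \eqref{eq:Bott} we have $n'\geq|\kappa|\geq s'(s'+1)$. The direct image in \eqref{eq:Leray} is a summand of $\mathcal G^{\otimes|\kappa|}$. Using \eqref{eq:V}, we find $e\geq0$, $j\leq n'+e$ and $m'\geq0$ with $H^{s+e}(\PP,\mathcal U^{\otimes j}\otimes L^{m'})\neq0$. Thus also $n'\geq s(s+1)$. With $r=\max(s,s')\geq1$ we get
\[
n-c=n'-s-s'\geq r^2-r .
\]
Equality would force $s=s'=r$, $n_1=0$ and $\kappa=((r+1)^r)$. The direct image would be $\Sch_{(r^{r+1})}(\mathcal U\oplus L^2)$. This involves only Schur functors of $\mathcal U$ with at most $r$ columns, so \eqref{eq:Bott} would contradict \eqref{eq:Leray}. Hence $n-c\geq r^2-r+1\geq1$. If $c\geq3$, then $r\geq2$ and $n-c\geq3$.
\end{proof}

\subsection{Cycles of degree four}

\begin{lemma}\label{lem:four}
We have $h_1(T_4)_n=0$ for $n\geq5$.
\end{lemma}

\begin{proof}
We must show that $K_4([n])$ is generated by the $K_4(S)$ with $|S|\leq4$.

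Let $E=\C^4$, and let $\mathfrak B$ be the scheme of pairs consisting of a multiplication $E\otimes E\to E$ and an element of $E$ satisfying the axioms of a commutative associative algebra with unit. Through the unit, $\mathfrak B$ is a locally trivial bundle over $E\setminus\{0\}$. Its fiber is the open subscheme of the Hilbert scheme of four points in $\C^3$ on which $1$ and the three coordinates form a basis. This scheme is the product of $\C^3$ with the affine cone over $\mathrm{Gr}(2,6)$; see \cite{Ka} and \cite[Section 3.3]{DS}. Hence $\mathfrak B$ is reduced and irreducible, and the algebras isomorphic to $\C^4$ are dense in it.

Consider the $\GL(E)$-equivariant polynomial maps to $E^{\otimes n}$ whose arguments are an arbitrary multiplication and vectors $v_0,\dots,v_d$, where $v_0$ stands for the unit. We use the two fundamental theorems of invariant theory \cite{Pr}. By the first, these maps are spanned by the evaluations $\ev(\delta)$ of contraction diagrams $\delta$. Such a diagram has multiplication vertices with two inputs, leaves labeled by the $v_j$, and $n$ legs, and exactly one edge leaves each vertex or leaf. By the second, the kernel of $\ev$ is spanned by the antisymmetrizations of diagrams over five of their edges.

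Each connected component of a diagram is either a tree ending in a leg $i$ or contains one cycle. Let $a\in A$ be the product of its leaves, where $v_0$ is read as $1$ and $v_1,\dots,v_d$ as the coordinates of $X$. Assign $a(p_i)$ to the component in the first case and $\tau_a$ in the second. Multiplying over the components defines a linear surjection $\theta$ from the span of the diagrams onto $\Gamma_4\otimes R$. For the algebra $\C^4$, the vectors $v_1,\dots,v_d$ describe four points $z_1,\dots,z_4\in X$. The coordinates of $\ev(\delta)$ are then the values of $\theta(\delta)$ at the configurations with all $p_i\in\{z_1,\dots,z_4\}$.

Now let $\delta$ be a linear combination of diagrams with $\theta(\delta)\in K_4([n])$. By the first paragraph, $\ev(\delta)$ vanishes on the scheme $\mathfrak B\times E^d$. By linear reductivity and the first fundamental theorem, it is a combination of diagrams in which one of the algebra axioms has been inserted. These are killed by $\theta$, a loop without vertices counting as $4=\tau_1$. So $K_4([n])$ is spanned by the images under $\theta$ of antisymmetrizations over five edges.

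Take one of them, and let $S$ be the set of legs whose trees contain one of the five edges. Then $|S|\leq5$, and the image is an element of $K_4(S)$ times a monomial in the other points. If $|S|=5$, the five edges lie in different trees, and the image is a multiple of a determinant $\Delta_S(a_0,\dots,a_4)$. By Lemma~\ref{lem:hook} it remains to treat such a determinant $\Delta$ with $a_0=1$. Expanding a $6\times6$ determinant with two columns of ones and summing over $z_1,\dots,z_4$ gives
\[
4\,\Delta(p_1,\dots,p_5)=\sum_{i=1}^5(-1)^{i-1}\sum_{j=1}^4\Delta(z_j,p_1,\dots,\widehat{p_i},\dots,p_5).
\]
Each inner sum lies in $K_4([5]\setminus\{i\})$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We have $J_0=Q_0$. Lemmas~\ref{lem:three} and~\ref{lem:four} give \eqref{eq:vanish} for $N\leq4$. Apply Proposition~\ref{prop:criterion} for $N=1,2,3,4$ in turn, and conclude by Lemma~\ref{lem:hook}.
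\end{proof}

\section{Obstructions to radicality}\label{sec:obs}

\subsection{Three or more sets of variables}

\begin{theorem}\label{thm:class}
Let $d\geq3$ and $\lambda\vdash n$.
\begin{enumerate}
\item If $\lambda$ is a hook, then $I_\lambda$ is radical if and only if $\len(\lambda)\leq5$.
\item If $I_\lambda$ is radical, then $\len(\lambda)\leq8$.
\item If $d\geq6$, then $I_\lambda$ is radical if and only if $\lambda$ is a hook with at most five rows.
\end{enumerate}
\end{theorem}

We begin with three operations which preserve radicality.

\begin{lemma}\label{lem:reduce}
Suppose that $I_\lambda$ is radical. Then so is the Specht ideal obtained by
\begin{enumerate}
\item lowering $d$;
\item deleting the first row of $\lambda$;
\item replacing a hook $\lambda=(n-N,1^N)$ by $(1^{N+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is observed in \cite{ERV}. Setting one set of variables to zero is an equivariant retraction, so the smaller ideal is the contraction of the larger one.

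(2) Let $\bar\lambda\vdash n'=n-\lambda_1$ be the smaller partition, and let $F\in\sqrt{I_{\bar\lambda}}$ be homogeneous. Write $x_i$ for the first coordinate of $p_i$, and put $G=F\prod_{i\leq n'<j}(x_i-x_j)$. If $G(p)\neq0$, then $\Lambda(p)$ is the concatenation of a partition dominated by $\bar\lambda$ and a partition of $\lambda_1$. It is therefore dominated by $\lambda$, and so $G\in\sqrt{I_\lambda}=I_\lambda$.

Substitute $p_j=(1,0,\dots,0)$ for all $j>n'$. This substitution is invariant under permutations of the last $\lambda_1$ points, so by Pieri's rule it maps $R^\lambda$ into the $\bar\lambda$-isotypic component. Hence $F\prod_{i\leq n'}(x_i-1)^{\lambda_1}\in I_{\bar\lambda}$. Its part of lowest degree is $\pm F$.

(3) We have $Q_N([N+1])\subset Q_N([n])=J_N([n])$. Substituting $p_j=p_1$ for $j>N+1$ maps $J_N([n])$ into $J_N([N+1])$ and fixes $Q_N([N+1])$.
\end{proof}

\begin{lemma}\label{lem:six}
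For $d=3$, the ideal $I_{(1^6)}$ is not radical.
\end{lemma}

\begin{proof}
Let $[ijkl]$ be the determinant formed by $1$ and a basis of $W$ at the points $p_i,p_j,p_k,p_l$. Put $f=[1234][1256][3456]$. Every pair of indices occurs in one bracket, so $f\in Q_5$. Under $\GL(W)$, the polynomial $f$ spans a copy of $\Sch_{333}W$. By Pieri's rule, the $\GL(W)$-isotypic components of type $\Sch_\kappa W$ with $\kappa_1\geq4$ span an ideal. It does not contain $f$, and we show that it contains the space $\bigwedge^6A$ of alternating polynomials.

This space is the sum of the products $\bigotimes_j\bigwedge^{r_j}\Sym^jW$ with $\sum r_j=6$, where $r_0\leq1$ and $r_1\leq3$. In degree at least $10$ there is nothing to prove. We use
\[
\textstyle\bigwedge^2\Sym^2W=\Sch_{31}W,\quad\bigwedge^3\Sym^2W=\Sch_{411}W\oplus\Sch_{33}W,\quad\bigwedge^4\Sym^2W=\Sch_{431}W.
\]
If $r_1=3$, then $r_2\geq2$ or some $r_j$ with $j\geq3$ is positive. The product is then $\det W$ tensored with a representation whose constituents all have $\kappa_1\geq3$. If $r_1\leq2$, the products of degree at most $9$ are
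\[
\textstyle W\otimes\bigwedge^4\Sym^2W,\qquad\bigwedge^2W\otimes\bigwedge^3\Sym^2W,\qquad\bigwedge^2W\otimes\Sch_{31}W\otimes\Sym^3W .
\]
The first is immediate. For the second, note that $\bigwedge^2W\otimes\Sch_{33}W=\Sch_{44}W\oplus\Sch_{431}W$. A constituent of the third with $\kappa_1\leq3$ would be $\Sch_{333}W$. This requires $\Sch_{322}W\subset\Sch_{31}W\otimes\Sym^3W$, which Pieri's rule excludes.
\end{proof}

Let $\delta_1\leq\delta_2\leq\cdots$ be the degrees of the monomials of $A$, listed with multiplicity. Deleting rows strengthens the degree criterion of \cite{ERV} as follows.

\begin{proposition}\label{prop:columns}
Let $a\geq b$ be the lengths of two consecutive columns of $\lambda$. If $\delta_t=\delta_{t+a-b+1}$ for some $1\leq t\leq b$, then $I_\lambda$ is not radical.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduce} we may delete $b-t$ rows and assume $t=b$. The ring $R$ is a direct sum of permutation modules spanned by orbits of monomials. By Young's rule, the lowest degree in which a shape $\mu$ occurs is $\sum_i\mu_i\delta_i$.

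Let $\mu\lhd\lambda$ be obtained by moving a box from row $b$ to row $a+1$. Then $\mu$ and $\lambda$ first occur in the same degree. In that degree $I_\lambda$ agrees with $R^\lambda$, so $R^\mu\not\subset I_\lambda$. However, $R^\mu\subset\sqrt{I_\lambda}$ by Theorem~\ref{thm:ERV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Lemma~\ref{lem:reduce} reduces a hook with at least six rows to $(1^6)$ and $d=3$. So (1) follows from Lemma~\ref{lem:six} and Theorem~\ref{thm:short}.

Now let $I_\lambda$ be radical with $\lambda$ not a hook. Put $a=\lambda^\perp_1$ and $b=\lambda^\perp_2\geq2$. Deleting $b-1$ rows leaves a hook with $a-b+1$ rows, so $a-b\leq4$. The ideal remains radical for $d=3$, where $\delta_5=\dots=\delta_{10}$. Proposition~\ref{prop:columns} with $t=5$ gives $b\leq4$, hence (2). For $d\geq6$ we have $\delta_2=\dots=\delta_7$, and $t=2$ gives a contradiction. This proves (3).
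\end{proof}

\subsection{Sums of Specht ideals in the plane}
The obstruction in Proposition~\ref{prop:columns} is that $I_\lambda$ need not contain $I_\mu$ for $\mu\lhd\lambda$. Summing over a set of partitions which is closed downwards removes it. Even in the plane this is not enough.

\begin{theorem}\label{thm:sums}
Let $d=2$. There is a partition $\lambda$ such that $\sum_{\mu\not\unrhd\lambda}I_\mu$ is not radical.
\end{theorem}

\begin{proof}
Some nested Hilbert schemes of points of $\C^2$ are reducible; see \cite{RT} and \cite[Proposition 3.7]{RS}. Chains of reduced subschemes form an irreducible family, so some chain lies outside its closure. There is then a multihomogeneous polynomial in the Pl\"ucker coordinates which vanishes on all reduced chains but not on this one. Repeat each member of the chain as often as the corresponding degree. We obtain $Z_1\supset\dots\supset Z_s$, whose lengths are the columns of a partition $\lambda\vdash n$. The polynomial lifts to an element
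\[
F\in\textstyle\bigotimes_{c=1}^s\bigwedge^{\lambda_c^\perp}A\subset R .
\]
Let $c(i)$ be the number of the factor containing the point $p_i$, and put $I=\sum_{\mu\not\unrhd\lambda}I_\mu$.

The zero set of $I$ consists of the $p$ with $\Lambda(p)\unrhd\lambda$. If $F(p)\neq0$ at such a point, then the points in each column are distinct. This forces $\Lambda(p)=\lambda$ and makes the columns a reduced chain, on which $F$ vanishes by construction. Hence $F\in\sqrt I$.

Let $B=\bigoplus_c\OO_{Z_c}$, an $n$-dimensional quotient of the free module $A^s$ with basis $e_1,\dots,e_s$. Let $\Psi\colon(A^s)^{\otimes n}\to\bigwedge^nB\cong\C$ be the natural map, and define
\[
\phi(G)=\Psi\bigl(G\cdot e_{c(1)}\otimes\dots\otimes e_{c(n)}\bigr)\qquad(G\in R).
\]
Up to a non-zero factor, $\phi(F)$ is the value of our polynomial at the chosen chain. So it suffices to show that $\phi(I)=0$.

A submodule of $B$ generated by $c$ elements has length at most $\lambda_1^\perp+\dots+\lambda^\perp_c$. Indeed, by semicontinuity we may take generic generators. Elimination over $\OO_{Z_1}$ brings the $j$-th one into $e_j+\sum_{j'>c}Ae_{j'}$, and this element is annihilated by the ideal of $Z_j$.

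If $\mu\not\unrhd\lambda$, then $\mu^\perp_1+\dots+\mu_c^\perp$ exceeds this bound for some $c<s$. The ideal $I_\mu$ lies in the ideal generated by the products $\Delta=\Delta_{U_1}\cdots\Delta_{U_c}$ of determinants on disjoint sets of sizes $\mu_1^\perp,\dots,\mu_c^\perp$. The linear form $w\mapsto\Psi(\Delta w)$ is invariant under permutations within each $U_j$. It is therefore determined by its values on tensors $w_1\otimes\dots\otimes w_n$ with $w_i$ constant on each $U_j$. These values vanish, since each is a sum of exterior products with too many factors in a submodule generated by $c$ elements. Hence $\phi(\Delta R)=0$.
\end{proof}

\section{Conclusion and open questions}\label{sec:end}

Radicality of diagonal Specht ideals is now decided for all hooks, and for all partitions when $d\geq6$. For $3\leq d\leq5$, Theorem~\ref{thm:class} and Proposition~\ref{prop:columns} leave only finitely many possibilities for the part of $\lambda$ below its first row. For $d=2$, that proposition shows that consecutive column lengths $a\geq b$ of a radical shape satisfy $b\leq\binom{a-b+2}2$. We do not know whether this condition is sufficient.

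Theorem~\ref{thm:sums} does not cover the sums $\sum_{\mu\unlhd\lambda}I_\mu$. In particular, it remains open whether the theorem of Li and Li extends to the plane. It would also be interesting to find generators of $Q_N$ for $N\geq5$ and $d\geq3$, and an analogue of Theorem~\ref{thm:plane} for the diagonal action of the hyperoctahedral group.

\end{document}
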